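\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\BMOF}{{\rm BMO}_{\mathcal F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the upper bound for\\
iterated commutators of flag Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract:}
Duong, Li, Ou, Pipher and Wick proved that the iterated commutator of a flag BMO
function with the flag Riesz transforms is bounded on $L^p$ for $1<p<\infty$.
We give a short proof of their theorem. An elementary identity for two vectors
writes the commutator as a finite sum of Poisson paraproducts, and one estimate,
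based on the Cauchy--Schwarz inequality, covers all of them. The only results
quoted are the classical $L^p$ bounds for Riesz transforms, maximal functions
and the Littlewood--Paley $g$-function.
\end{minipage}
\end{center}

\section{Introduction and statement of main results}

Commutators link the theory of singular integrals with that of bounded mean
oscillation. In one parameter, Coifman, Rochberg and Weiss \cite{CRW} showed that
the commutator of a Riesz transform with a BMO function is bounded on $L^p$. In
the product setting the appropriate symbols are those in the BMO space of Chang
and R.~Fefferman \cite{CF}. Upper bounds for iterated commutators were obtained
there by means of wavelets \cite{LPPW} and of dyadic shifts \cite{LPPW2,DO}.

Flag structures, in which the two parameters act on nested sets of variables,
come from the work of M\"uller, Ricci and Stein \cite{MRS} and of Nagel, Ricci
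and Stein \cite{NRS}. Their Hardy and BMO spaces are developed in
\cite{HLS,HLLW}. Duong, Li, Ou, Pipher and Wick \cite{DLOPW} introduced the
iterated commutator in this setting and proved its upper bound. Recently Foster,
Li and Martikainen \cite{FLM} built a flag multiresolution analysis. They applied
it to paraproducts and to single commutators with little flag bmo symbols, and
pointed to iterated commutators as a further use. Single commutators, which are
also treated in \cite{DLOPW} by a separate argument, will not concern us.

Let $n,m\ge1$ and write $z=(x,y)\in\R^n\times\R^m$. Let $R^{(1)}_j$,
$1\le j\le n+m$, be the Riesz transforms in $z$, and let $R^{(2)}_k$,
$1\le k\le m$, be the Riesz transforms in $y$. The iterated commutator is
\[
[[b,R^{(1)}_j],R^{(2)}_k]_2
=bR^{(1)}_jR^{(2)}_k-R^{(1)}_jbR^{(2)}_k-R^{(2)}_kbR^{(1)}_j+R^{(2)}_kR^{(1)}_jb .
\]
As in \cite[Section 3.3]{DLOPW}, we interpret it on test functions by
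transposition. That is, for $f,g\in C_c^\infty(\R^{n+m})$,
\begin{equation}\label{form}
\big\langle[[b,R^{(1)}_j],R^{(2)}_k]_2f,\,g\big\rangle=\int_{\R^{n+m}}b\,\Pi(f,g)\,dz,
\end{equation}
where
\[
\Pi(f,g):=R^{(1)}_jR^{(2)}_kf\cdot g+R^{(2)}_kf\cdot R^{(1)}_jg
+R^{(1)}_jf\cdot R^{(2)}_kg+f\cdot R^{(1)}_jR^{(2)}_kg .
\]
Our aim is a simpler proof of the following result. The space $\BMOF$ is
recalled in Definition \ref{def BMO}.

\begin{thm}[{\cite[Theorem 1.3]{DLOPW}}]\label{main}
Let $b\in\BMOF(\R^n\times\R^m)$, $1<p<\infty$, $1\le j\le n+m$ and $1\le k\le m$.
The integral in \eqref{form} converges absolutely, and the commutator extends
uniquely to a bounded operator on $L^p(\R^{n+m})$, with
\[
\big\|[[b,R^{(1)}_j],R^{(2)}_k]_2f\big\|_p\le C_{n,m,p}\|b\|_{\BMOF}\|f\|_p .
\]
\end{thm}

From \cite{DLOPW} we keep the plan of passing to Poisson extensions and using
the Carleson condition there. In that paper the extended form is split into nine
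terms, one of which is expanded into twenty-five more, and the pieces are
estimated from a list of sixteen inequalities. Three observations remove this
work.

First, the bilinear symbol of $\Pi$ is a product of two one-parameter symbols,
even though the variables overlap. It is therefore enough to express the
cancellation in one parameter and multiply. The one-parameter identity
\eqref{vector} is the Fourier form of the integration by parts with which
Lenzmann and Schikorra \cite{LS} reproved the estimate of \cite{CRW}.

Second, when $f$ and $g$ are extended to the heights $(t_1,t_2)$, we extend $b$
to the heights $(t_1,t_1+t_2)$. The flag tents do not reach the region where the
second height is much smaller than the first, and with this choice that region
never occurs. So the definition of $\BMOF$ applies directly. We have not seen
this device elsewhere.

Third, positivity of the Poisson kernel gives every paraproduct a majorant that
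is essentially constant on flag rectangles. One application of the
Cauchy--Schwarz inequality then takes the place of area integrals and stopping
times. No result on flag or product Hardy spaces, paraproducts or commutators is
used.

Section 2 fixes the notation and states the classical inequalities that we need.
Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries in the flag setting}

Constants implied by $\ls$ depend only on $n,m,p$. For $\xi\in\R^{n+m}$ put
$\xi^{(1)}=\xi$, and let $\xi^{(2)}\in\R^m$ consist of the last $m$ coordinates
of $\xi$. We normalise the Fourier transform by
$f(z)=\int\hat f(\xi)e^{iz\cdot\xi}d\xi$. For $\nu=1,2$, the operator
$R^{(\nu)}_l$ has multiplier $-i\xi^{(\nu)}_l/|\xi^{(\nu)}|$, and $\Lambda_\nu$
denotes the operator with multiplier $|\xi^{(\nu)}|$. We write $M_1$ and $M_2$
for the Hardy--Littlewood maximal operators in $z$ and in $y$. The strong maximal
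operator $M_{\rm s}$ is formed with all open products of cubes $I\times J$
containing the given point.

Let $P^{(1)}_s$ and $P^{(2)}_s$ be the Poisson kernels
$c_Ns(s^2+|\cdot|^2)^{-(N+1)/2}$ in dimensions $N=n+m$ and $N=m$. For
$t=(t_1,t_2)\in(0,\infty)^2$, the flag Poisson kernel
\[
P_t(x,y):=\int_{\R^m}P^{(1)}_{t_1}(x,v)P^{(2)}_{t_2}(y-v)\,dv
\]
is the kernel of $e^{-t_1\Lambda_1-t_2\Lambda_2}$. We set
\[
P:=P_{(1,1)},\qquad \nabla^{(1)}:=(\partial_{t_1},\nabla_z),\qquad
\nabla^{(2)}:=(\partial_{t_2},\nabla_y),\qquad d\mu(t):=t_1t_2\,dt_1dt_2 .
\]

\begin{lem}\label{poisson}
The flag Poisson kernel has the following properties.
\begin{enumerate}
\item[\rm(i)] $t_1t_2|\nabla^{(1)}\nabla^{(2)}P_t|\ls P_t$, and $P_t*|h|\ls M_1M_2h$.
\item[\rm(ii)] $P_t(x+x',y+y')\ls P_t(x,y)$ if $|x'|\ls t_1$ and $|y'|\ls t_1+t_2$.
\item[\rm(iii)] $P_t*P\le(1+t_1)(1+t_2)P$.
\item[\rm(iv)] $P(x,y)\gtrsim(1+|x|)^{-n-m-1}(1+|y|)^{-m-1}$.
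\end{enumerate}
\end{lem}

\begin{proof}
The full gradient of $P^{(\nu)}_s$ is $O(s^{-1}P^{(\nu)}_s)$, and convolution
with $P^{(\nu)}_s$ is dominated by $M_\nu$. This gives (i). The gradient bound
also shows that a translation of length $O(s)$ changes $P^{(\nu)}_s$ by a bounded
factor. Dividing $y'$ between the two kernels in the ratio $t_1:t_2$ gives (ii).
Part (iii) follows from the semigroup law and
$P^{(\nu)}_{1+s}\le(1+s)P^{(\nu)}_1$. For (iv), restrict the integral defining
$P$ to $|v|\le1$.
\end{proof}

A \emph{flag rectangle} is a product of cubes $R=I\times J\subset\R^n\times\R^m$
with $\ell(I)\le\ell(J)$. Put
$T(R)=R\times(\ell(I)/2,\ell(I)]\times(\ell(J)/2,\ell(J)]$, and let $T(\Omega)$
be the union of the sets $T(R)$ over the flag rectangles $R\subset\Omega$.

\begin{defn}[{\cite[Definition 2.4]{DLOPW}}]\label{def BMO}
A locally integrable function $b$, with flag Poisson integral $B(z,t)=P_t*b(z)$,
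belongs to $\BMOF(\R^n\times\R^m)$ if
\[
\|b\|_{\BMOF}^2:=\sup_\Omega\frac1{|\Omega|}\int_{T(\Omega)}
|\nabla^{(1)}\nabla^{(2)}B(z,t)|^2\,dz\,d\mu(t)<\infty .
\]
Here $\Omega$ runs over the nonempty open sets of finite measure.
\end{defn}

The definition presupposes that the Poisson integral exists, that is,
\begin{equation}\label{exists}
\int|b|\,P\,dz<\infty .
\end{equation}
We assume nothing else about the size of $b$. The kernel $P_t(z-\cdot)$ and its
derivatives are $O(P)$ locally uniformly in $(z,t)$, so $B$ can be differentiated
under the integral sign. Only dyadic flag rectangles will be used, so the proof
also applies if $T(\Omega)$ is formed with these alone.

Finally we state the classical results that we quote. Let $1<p<\infty$. The Riesz
transforms and $M_{\rm s}$ are bounded on $L^p$ \cite{S70,S93}. Let $X$ be
$\mathbb C$ or a separable $L^2$ space, and let $h$ be an $X$-valued function on
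$\R^{n+m}$. For $\nu=1,2$, with the operators acting componentwise,
\begin{align}
\big\|\,\|M_\nu h\|_X\big\|_p&\ls\big\|\,\|h\|_X\big\|_p,\label{FS}\\
\Big\|\Big(\int_0^\infty\|\Lambda_\nu e^{-s\Lambda_\nu}h\|_X^2\,s\,ds\Big)^{1/2}\Big\|_p
&\ls\big\|\,\|h\|_X\big\|_p.\label{LP}
\end{align}
These are the one-parameter Fefferman--Stein inequality \cite{FS} and the
one-parameter $g$-function inequality
\cite[Chapter II, \S5 and Chapter IV, \S1]{S70}. For $\nu=2$ they are applied on
$\R^m$ with $x$ fixed, and then integrated in $x$.

\section{Upper bound of the iterated commutator}

Fix $b,p,j,k$ as in Theorem \ref{main}. We first write \eqref{form} as a sum of
paraproducts (Proposition \ref{rep}) and then estimate them (Proposition
\ref{para}). Both steps are carried out in the class $\mathcal S_0$ of Schwartz
functions whose Fourier transform vanishes on $\{|\xi^{(2)}|<\delta\}$ for some
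$\delta>0$. This class is preserved by all the Riesz transforms. We write
\[
t^*:=(t_1,t_1+t_2),\qquad
\Lambda_E:=\prod_{\nu\in E}\Lambda_\nu,\qquad E^c:=\{1,2\}\setminus E
\qquad\text{for }E\subset\{1,2\}.
\]
An empty product of operators is the identity.

\subsection{Representation via the flag Poisson operator}

Let $\xi$ and $\eta$ be the frequencies of $f$ and $g$, with
$\xi^{(2)},\eta^{(2)}\ne0$, and let $\zeta=\xi+\eta$. Then
\begin{equation}\label{symbol}
\Pi(f,g)(z)=-\iint\sigma_1\sigma_2\,\hat f(\xi)\hat g(\eta)e^{iz\cdot\zeta}\,d\xi\,d\eta,
\end{equation}
where
\[
\sigma_1=\frac{\xi_j}{|\xi|}+\frac{\eta_j}{|\eta|},\qquad
\sigma_2=\frac{\xi^{(2)}_k}{|\xi^{(2)}|}+\frac{\eta^{(2)}_k}{|\eta^{(2)}|}.
\]
Put $\rho_\nu=|\xi^{(\nu)}|+|\eta^{(\nu)}|+|\zeta^{(\nu)}|$ and $c=|\zeta^{(2)}|$.

Let $\mathcal A$ be the algebra of polynomials in the coordinates of the four
unit vectors $\xi^{(\nu)}/|\xi^{(\nu)}|$ and $\eta^{(\nu)}/|\eta^{(\nu)}|$.
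Define the following spaces of functions of $(\xi,\eta)$:
\[
V_\nu:=\operatorname{span}\big\{|\zeta^{(\nu)}|,\ \text{the coordinates of }\zeta^{(\nu)}\big\},
\qquad
W_\nu:=|\xi^{(\nu)}|\mathcal A+|\eta^{(\nu)}|\mathcal A .
\]
A factor from $V_\nu$ will be a derivative falling on $b$, and a factor from
$W_\nu$ a derivative falling on $f$ or $g$. Note that $\mathcal AW_\nu=W_\nu$,
and that $W_\nu$ contains the coordinates of $\xi^{(\nu)}$ and $\eta^{(\nu)}$.
A product of spaces means the span of the products of their elements.

\begin{lem}\label{algebra}
We have $(\rho_1+c)^2\rho_2^2\,\sigma_1\sigma_2\in V_1W_1V_2W_2$.
\end{lem}

\begin{proof}
Fix $\nu$ and omit the superscripts. Put $u=\xi/|\xi|$, $v=\eta/|\eta|$ and
$r=|\xi|+|\eta|$. Then
\[
r(u+v)=2\zeta-(|\xi|-|\eta|)(u-v),\qquad r(|\xi|-|\eta|)=\zeta\cdot(\xi-\eta).
\]
Since also $|\zeta|^2=\zeta\cdot(\xi+\eta)$, we get
\begin{equation}\label{vector}
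(r+|\zeta|)^2(u+v)=2r\zeta-\big(\zeta\cdot(\xi-\eta)\big)(u-v)
+\big(2r|\zeta|+\zeta\cdot(\xi+\eta)\big)(u+v).
\end{equation}
Hence $\rho_\nu^2\sigma_\nu\in V_\nu W_\nu$ for $\nu=1,2$. Multiplying the two
cases deals with the term $\rho_1^2$ in $(\rho_1+c)^2=\rho_1^2+c^2+2\rho_1c$.

For the other two terms, let $Z$ be the span of the coordinates of $\zeta^{(2)}$,
so that $Z\subset V_1\cap W_1$. We have $c^2\in ZZ$, and therefore
$cV_2\subset ZV_2$. Also $\rho_1Z\subset V_1W_1$, because $\rho_1\in V_1+W_1$.
Thus $(c^2+2\rho_1c)V_2\subset V_1W_1V_2$. This finishes the proof, since
$\sigma_1\rho_2^2\sigma_2\in V_2W_2$.
\end{proof}

\begin{prop}\label{rep}
For $f,g\in\mathcal S_0$, the integral $\int b\,\Pi(f,g)\,dz$ is a finite linear
combination of terms
\begin{equation}\label{term}
\iint(DB)(z,t^*)\;(\Lambda_EP_t*Af)(z)\;(\Lambda_{E^c}P_t*A'g)(z)\,dz\,d\mu(t).
\end{equation}
Here $D$ is a component of $\nabla^{(1)}\nabla^{(2)}$, $E\subset\{1,2\}$, and
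$A,A'$ are finite products of Riesz transforms. The list of terms and their
coefficients depend only on $n,m,j,k$.
\end{prop}

\begin{proof}
Since $\lambda^2\int_0^\infty e^{-s\lambda}s\,ds=1$ for $\lambda>0$,
\begin{equation}\label{laplace}
\sigma_1\sigma_2=\int(\rho_1+c)^2\rho_2^2\,\sigma_1\sigma_2\;
e^{-t_1(\rho_1+c)-t_2\rho_2}\,d\mu(t).
\end{equation}
The exponential factors as
\[
e^{-t_1|\zeta|-(t_1+t_2)|\zeta^{(2)}|}\cdot e^{-t_1|\xi|-t_2|\xi^{(2)}|}
\cdot e^{-t_1|\eta|-t_2|\eta^{(2)}|},
\]
and these are the multipliers of $P_{t^*}$, $P_t$ and $P_t$. By Lemma
\ref{algebra}, the expression in front of it is a finite linear combination of
products
\[
v_1(\zeta)v_2(\zeta)\cdot a(\xi)\prod_{\nu\in E}|\xi^{(\nu)}|
\cdot a'(\eta)\prod_{\nu\in E^c}|\eta^{(\nu)}|.
\]
Here $v_\nu$ is $|\zeta^{(\nu)}|$ or a coordinate of $\zeta^{(\nu)}$, and $a,a'$
are the multipliers of products $A,A'$ of Riesz transforms. Up to a constant,
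$v_1v_2$ acts on the Poisson kernel as a component $D$ of
$\nabla^{(1)}\nabla^{(2)}$.

Insert \eqref{laplace} in \eqref{symbol}. On the support of
$\hat f(\xi)\hat g(\eta)$ we have $|\xi^{(2)}|,|\eta^{(2)}|\ge\delta$ for some
$\delta>0$, so every term converges absolutely. We find that $\Pi(f,g)$ is a
linear combination of the functions $\int K_t*h_t\,d\mu(t)$, where
\[
K_t:=(DP_s)\big|_{s=t^*},\qquad h_t:=(\Lambda_EP_t*Af)(\Lambda_{E^c}P_t*A'g).
\]
Each $K_t$ is even or odd, and $K_t*b=(DB)(\cdot,t^*)$. Integrating against $b$
therefore gives \eqref{term}, up to sign.

To justify this last use of Fubini's theorem, note that every Schwartz seminorm
of either factor of $h_t$ is $O(e^{-\delta(t_1+t_2)/2})$. By Lemma
\ref{poisson}(iv), $|h_t|\le C_{f,g}e^{-\delta(t_1+t_2)}P$. Parts (i) and (iii)
of that lemma now give
\[
t_1t_2\,|K_t|*|h_t|\le C_{f,g}(1+t_1+t_2)^2e^{-\delta(t_1+t_2)}P .
\]
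By \eqref{exists}, the right side is integrable against $|b|\,dz\,dt_1dt_2$.
\end{proof}

\subsection{Flag square functions and the paraproduct estimate}

The next proof adapts three known ideas. Mixed square and maximal functions are
familiar from bi-parameter paraproducts \cite{MPTT}. The pairing with a Carleson
measure is a form of the duality in \cite{CF} and \cite[Lemma 3.3]{DLOPW}.
Weighting the Cauchy--Schwarz inequality by a power of the square function comes
from martingale proofs of Fefferman's inequality; see \cite{G}.

\begin{prop}\label{para}
Let $\beta(z,t):=|(\nabla^{(1)}\nabla^{(2)}B)(z,t^*)|$. For $E\subset\{1,2\}$ and
$f,g\in\mathcal S_0$,
\[
\iint\beta\,|\Lambda_EP_t*f|\,|\Lambda_{E^c}P_t*g|\,dz\,d\mu
\ls\|b\|_{\BMOF}\|f\|_p\|g\|_{p'} .
\]
\end{prop}

\begin{proof}
Put $Q^E_t:=\prod_{\nu\in E}\Lambda_\nu e^{-t_\nu\Lambda_\nu/2}$. The semigroup
law and the bound $P^{(\nu)}_{s/2}\ls P^{(\nu)}_s$ give
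$|\Lambda_EP_t*f|\ls P_t*|Q^E_tf|$. Define
\[
H(\cdot,t):=\big(P_t*|Q^E_tf|\big)\big(P_t*|Q^{E^c}_tg|\big),\qquad
S(z):=\Big(\int H(z,t)^2\,d\mu(t)\Big)^{1/2}.
\]
It suffices to prove that
\begin{equation}\label{two}
\|S\|_1\ls\|f\|_p\|g\|_{p'}\qquad\text{and}\qquad
\iint\beta H\,dz\,d\mu\ls\|b\|_{\BMOF}\|S\|_1 .
\end{equation}

By Lemma \ref{poisson}(i), $H\ls M_1M_2(Q^E_tf)\cdot M_1M_2(Q^{E^c}_tg)$. The
first factor involves only the $t_\nu$ with $\nu\in E$, and the second only the
remaining ones. Hence $S\ls G_Ef\cdot G_{E^c}g$, where
\[
G_Ef:=\Big(\int\big(M_1M_2(Q^E_tf)\big)^2\prod_{\nu\in E}t_\nu\,dt_\nu\Big)^{1/2},
\qquad G_\emptyset f:=M_1M_2f .
\]
Apply \eqref{FS} twice, and then \eqref{LP} once for each $\nu\in E$. This shows
that $G_E$ is bounded on $L^q$ for $1<q<\infty$, and H\"older's inequality gives
the first half of \eqref{two}.

For the second half, let $R$ run over the half-open dyadic flag rectangles and put
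\[
\widehat R:=\{(z,t):(z,t^*)\in T(R)\}=R\times\Gamma_R,
\]
where $\Gamma_R\subset(0,\infty)^2$. Because $t_1<t_1+t_2$, these sets partition
$\R^{n+m}\times(0,\infty)^2$. The map $t\mapsto t^*$ preserves Lebesgue measure
and increases the weight $t_1t_2$. So Definition \ref{def BMO} gives
\begin{equation}\label{carleson}
\sum_{R\subset\Omega}\int_{\widehat R}\beta^2\,dz\,d\mu\le\|b\|_{\BMOF}^2|\Omega|
\end{equation}
for open sets $\Omega$ of finite measure. By Lemma \ref{poisson}(ii),
\begin{equation}\label{harnack}
H(z,t)\ls H(w,t)\qquad\text{for }z,w\in R,\ t\in\Gamma_R .
\end{equation}
If $S$ vanishes at a point of $R$, then $H=0$ a.e.\ on $\widehat R$ by
\eqref{harnack}, and we discard $R$. For the other rectangles put
$a_R:=|R|^{-1}\int_RS^{1/2}\in(0,\infty)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big(\iint\beta H\,dz\,d\mu\Big)^2\le
\Big(\sum_Ra_R^2\int_{\widehat R}\beta^2\,dz\,d\mu\Big)
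\Big(\sum_Ra_R^{-2}\int_{\widehat R}H^2\,dz\,d\mu\Big).
\end{equation}

For $\lambda>0$, the set $\Omega_\lambda:=\{(M_{\rm s}S^{1/2})^2>\lambda\}$ is
open, has finite measure, and contains every $R$ with $a_R^2>\lambda$. By
\eqref{carleson}, the first factor in \eqref{CS} equals
\[
\int_0^\infty\sum_{R:\,a_R^2>\lambda}\int_{\widehat R}\beta^2\,dz\,d\mu\,d\lambda
\le\|b\|_{\BMOF}^2\|M_{\rm s}S^{1/2}\|_2^2\ls\|b\|_{\BMOF}^2\|S\|_1 .
\]
Jensen's inequality gives $a_R^{-2}\le|R|^{-1}\int_RS(w)^{-1}dw$. By
\eqref{harnack}, the second factor is therefore at most a constant times
\[
\sum_R\int_{\widehat R}\frac{H(w,t)^2}{S(w)}\,dw\,d\mu(t)
\le\int_{\{S>0\}}\frac{S(w)^2}{S(w)}\,dw=\|S\|_1 .
\]
This proves the second half of \eqref{two}.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{rep} and \ref{para}, with the boundedness of the Riesz
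transforms, give
\begin{equation}\label{final}
\Big|\int b\,\Pi(f,g)\,dz\Big|\ls\|b\|_{\BMOF}\|f\|_p\|g\|_{p'}
\end{equation}
for $f,g\in\mathcal S_0$. It remains to pass to $f,g\in C_c^\infty$.

Let $f,g$ be supported in $\{|z|\le L\}$. Fix $\varphi\in C_c^\infty(\R^m)$ equal
to $1$ near the origin. Define $f_\varepsilon\in\mathcal S_0$ by
$\hat f_\varepsilon(\xi)=(1-\varphi(\xi^{(2)}/\varepsilon))\hat f(\xi)$, and
define $g_\varepsilon$ in the same way. As $\varepsilon\to0$, Young's inequality
in $y$ gives $f_\varepsilon\to f$ in $L^p$ and $g_\varepsilon\to g$ in $L^{p'}$.
The Fourier transforms converge in $L^1$, so
$\Pi(f_\varepsilon,g_\varepsilon)\to\Pi(f,g)$ pointwise.

We now find a majorant. The constants $C$ below may depend on $f$ and $g$, but
not on $\varepsilon$. Let $A$ be the identity, $R^{(1)}_j$, $R^{(2)}_k$ or
$R^{(1)}_jR^{(2)}_k$. Then
\[
\big|\partial^\alpha_{\xi^{(2)}}\widehat{Af_\varepsilon}(\xi)\big|
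\le C|\xi^{(2)}|^{-|\alpha|}(1+|\xi|)^{-n-m-1},\qquad|\alpha|\le m+1 .
\]
In particular $|Af_\varepsilon|\le C$. Split $\widehat{Af_\varepsilon}$ smoothly
into pieces on which $|\xi^{(2)}|\approx2^l$, and integrate by parts in
$\xi^{(2)}$. This gives
\[
|Af_\varepsilon(x,y)|\le C\sum_{l\in\mathbb Z}2^{lm}(1+2^l|y|)^{-m-1}\le C|y|^{-m}.
\]
The same bounds hold for $Ag_\varepsilon$. Each of the four products in
$\Pi(f_\varepsilon,g_\varepsilon)$ has a factor without $R^{(1)}_j$. That factor
comes from $f$ or $g$ by operators acting in $y$ alone, so it vanishes for
$|x|>L$. Since $2m\ge m+1$, Lemma \ref{poisson}(iv) yields
\[
|\Pi(f_\varepsilon,g_\varepsilon)(x,y)|
\le C\,\mathbf 1_{\{|x|\le L\}}(1+|y|)^{-2m}\le CP(x,y).
\]
By \eqref{exists} and dominated convergence, the integral in \eqref{form}
converges absolutely and \eqref{final} holds for $f,g\in C_c^\infty$. The theorem
follows by duality and the density of $C_c^\infty$ in $L^p$ and $L^{p'}$.
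\end{proof}

\end{document}
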